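# A short proof of the Atiyah–Wall exact sequences for cobordism groups of singular maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Csépai constructed two long exact sequences relating the oriented and unoriented cobordism groups of maps with prescribed singularities. We give an elementary proof of both, including the description of the homomorphisms. It uses no classifying space, compression theorem or h-principle. An explicit shear of one target coordinate replaces them.

## 1. The theorem and what is new

Fix $k\ge1$. A *singularity* is a class of smooth germs $(\mathbb R^n,0)\to(\mathbb R^{n+k},0)$ under coordinate changes and suspension $\eta\mapsto\eta\times\mathrm{id}_{\mathbb R}$. Let $\tau$ be a set of stable singularities. A *$\tau$-map* $f\colon M\to P$ is a smooth map all of whose germs lie in $\tau$. As in [Cs, Remark 2.6], the sets of points with a given singularity are understood to stratify $M$. We need only that these submanifolds are countable in number; see §7.

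Write
$$L=\operatorname{Hom}(\det TM,\ f^*\det TP)$$
for the determinant of the virtual normal bundle $\nu_f$, and $L^r$ for the direct sum of $r$ copies of $L$. We recall the groups of [Cs]. In each case a cobordism is an object of the same kind over $P\times[0,1]$.

* $\mathrm{Cob}^{O}_\tau(P)$ is formed from $\tau$-maps of closed manifolds to $P$.
* For $\mathrm{Cob}^{SO}_\tau(P)$, the bundle $L$ is oriented.
* For $\mathrm{Cob}^{\rm int}_\tau(P)$, a lift $w\in H^1(M;\mathbb Z)$ of $w_1(L)$ is given.
* $\mathrm{Cob}^{O\oplus2\det\gamma}_\tau(P)$ is formed from germs, along the zero section, of $\tau$-maps $f\colon\xi\to P$. Here $\xi$ is a vector bundle over a closed manifold $Z$, an isomorphism $\xi\cong L^2|_Z$ is given, and $df$ is injective on the fibres [Cs, Definition 6.1].

For $m<0$, a group of $Q\times\mathbb R^m$ means the corresponding framed group of $Q$. It is formed from germs as in the last item, with a trivial summand $\mathbb R^{-m}$ in $\xi$ [Cs, Remark 2.13 and Example 6.2].

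**Theorem** (Csépai [Cs, Theorems I and II]). *For every manifold $Q$, with $Q_m=Q\times\mathbb R^m$, there are long exact sequences*
$$\cdots\to \mathrm{Cob}^{SO}_\tau(Q_m)\xrightarrow{\mathrm{id}+\iota}\mathrm{Cob}^{SO}_\tau(Q_m)\xrightarrow{\chi}\mathrm{Cob}^{\rm int}_\tau(Q_m)\xrightarrow{\psi}\mathrm{Cob}^{SO}_\tau(Q_{m-1})\to\cdots\tag{I}$$
$$\cdots\to \mathrm{Cob}^{\rm int}_\tau(Q_m)\xrightarrow{\varphi'}\mathrm{Cob}^{O}_\tau(Q_m)\xrightarrow{\chi'}\mathrm{Cob}^{O\oplus2\det\gamma}_\tau(Q_m)\xrightarrow{\psi'}\mathrm{Cob}^{\rm int}_\tau(Q_{m-1})\to\cdots\tag{II}$$
*Here $\chi$ and $\varphi'$ are the forgetful maps, $\iota$ is reflection in a hyperplane with the orientation kept, and*
$$\psi[f,w]=[f|_{\mathrm{PD}(w)}],\qquad \chi'[f]=[f|_{\mathrm{PD}(w_1(\nu_f)^2)}].$$

As in [Cs, Proposition 5.5], $[f|_{\mathrm{PD}(w)}]$ means the class $[g]$ for which $g\times\mathrm{id}_{\mathbb R}$ is cobordant, as a germ, to the germ of $f$ along a hypersurface dual to $w$.

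**Previous work.** For abstract manifolds the sequences are due to Rohlin, Dold, Wall [Wa] and Atiyah [At]. Szűcs [Sz] asked for their analogues for singular maps.

The only complete proof I know is Csépai's [Cs, §§3–8]. It starts from Szűcs's proof of Kazarian's conjecture, which identifies the classifying space of $\tau$-maps. That result rests on foliated "$\tau$-embeddings" and a stratified version of the Rourke–Sanderson compression theorem [RS]. Csépai extends this theory to two new normal structures, takes two Puppe sequences, and translates their maps back into geometry. He remarks, without details, that part of the results can also be obtained by more classical methods.

Ando [An] and Sadykov [Sa] reach classifying spaces through h-principles. Debray et al. [De] treat cofibre sequences of Thom spectra in general. Applying their work here would still require identifying the classifying spaces.

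**What is new.** The proof below has two steps.

1. Suspension is an isomorphism (Proposition 3). This is a version of [Sz, Proposition 13], which Szűcs deduces from stratified compression. We prove it with one partition-of-unity formula and no induction over strata.
2. Both (I) and (II) are cases of one exact sequence (Proposition 4). We describe submanifolds by continuous equations, so that cutting and pasting become one-line formulas.

Besides elementary differential topology, we quote only the triviality of unfoldings of stable germs.

The exactness argument follows the classical geometric pattern of [Wa, CF]; see [Ta] for a recent example concerning manifolds. Choosing levels locally over the target and patching them by a partition of unity is an idea borrowed from [GMTW], where it is used to study cobordism categories.

## 2. Two properties of $\tau$-maps

The *track* of a smooth family of maps $f_y$, $y\in\mathbb R^d$, is the map $(x,y)\mapsto(f_y(x),y)$. It is also called an *unfolding* of $f_0$.

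Stable germs have only trivial unfoldings ([Ma]; see [MN, Chapter 3]). That is, if the germ of $f_0$ at $x$ is stable, then near $(x,0)$ we have $f_y=\Psi_y\circ f_0\circ\Phi_y$, where $\Phi_y,\Psi_y$ are smooth families of local diffeomorphisms and $\Phi_0,\Psi_0$ are identities.

**Lemma 1.**

**(D)** *If $f_0\colon M\to P$ is a $\tau$-map, then on a neighbourhood of $M\times0$ the maps $f_y$ and their track are $\tau$-maps.*

**(S)** *If $(f,h)\colon M\to P\times\mathbb R$ is a $\tau$-map, then almost every $c$ is a regular value of $h$ for which the slice $f\colon h^{-1}(c)\to P$ is a $\tau$-map.*

*Proof.* (D) is immediate from the triviality of unfoldings.

For (S), use Sard's theorem to choose $c$ regular for $h$ on every stratum. Near a point of $h^{-1}(c)$, the map $(f,h)$ has the form $\eta\times\mathrm{id}_{\mathbb R^d}$, where $0\times\mathbb R^d$ is the stratum. The height function $z\colon P\times\mathbb R\to\mathbb R$ therefore has nonzero derivative along one coordinate of $\mathbb R^d$. Replace that coordinate by $z$ in the target and by $h$ in the source. The map keeps its form, so the slice is $\eta\times\mathrm{id}_{\mathbb R^{d-1}}$. ∎

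By (D), the track of a homotopy through $\tau$-maps is a $\tau$-map.

A *perturbation* of $f$ will mean $f_y=\exp_f(\sum y_iX_i)$, where $X_1,\dots,X_d$ are compactly supported vector fields along $f$ and $y$ is small. By (D), a perturbation of a $\tau$-map is joined to it through $\tau$-maps.

We carry $L$ and its sections along homotopies. Under suspension $L$ pulls back, and under slicing it restricts.

## 3. Cycles given by equations

Fix $1\le b\le\infty$ and a bundle type $E=L^r\oplus\mathbb R^e$. A *cycle* over $P$ consists of:

* a $\tau$-map $f\colon M\to P$, where $M$ has no boundary but need not be compact;
* a continuous section $v$ of $E$ whose zero set $Z(v)$ is compact;
* a continuous section $\omega$ of $L^b$ with no zero on $Z(v)$.

For $b=\infty$, $\omega$ is a finite list of sections of $L$, padded with zeros. If $E=0$, then $Z(v)=M$, so $M$ is closed.

A *cobordism* from $x_0$ to $x_1$ is a $\tau$-map $(f,t)\colon Y\to P\times\mathbb R$ with sections $v,\omega$, such that $t$ is proper on $Z(v)$ and $\omega$ has no zero there. All data must equal $x_0\times\mathbb R$ for $t\ll0$ and $x_1\times\mathbb R$ for $t\gg0$.

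Cobordism classes form a commutative monoid $C_b^E(P)$ under disjoint union. We write a class as $[v\mid\omega]$, or as $[v\mid\omega]_M$ to indicate the source. Two moves preserve the class.

**(R)** *Restrict to an open neighbourhood $U$ of $Z(v)$.* The cobordism is the open subset $(M\times(-\infty,0))\cup(U\times\mathbb R)$ of $M\times\mathbb R$. In particular, a cycle with empty zero set represents $0$.

**(H)** *Deform $(f,v,\omega)$ through cycles whose zero sets stay in a fixed compact set.* The cobordism is the track.

Consider a cycle $(v,u\mid\omega)$ whose last equation $u$ is real-valued. Choose a relatively compact open neighbourhood $U$ of $Z(v,u)$ on which $\omega\ne0$. The function $u$ has no zero on the compact set $Z(v)\cap\partial U$. Hence, for small $\delta>0$,
$$D=U\cap Z(v)\cap\{|u|\le\delta\}\quad\text{is compact.}\tag{1}$$
On $U$, the two moves give
$$\begin{aligned}0=[v,|u|+\delta\mid\omega]&=[v,|u|-\delta\mid\omega]\\&=[v,u-\delta\mid\omega]+[v,-u-\delta\mid\omega]\\&=[v,u\mid\omega]+[v,-u\mid\omega].\end{aligned}\tag{2}$$
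So $C_b^{E\oplus\mathbb R}(P)$ is a group.

## 4. Suspension by shearing

Let $(f,h)\colon M\to P\times\mathbb R$ be a $\tau$-map. Say that a function $\theta$ *locally factors through $f$* if near each point it equals $\alpha\circ f$ for some smooth function $\alpha$.

For such a $\theta$, the map $(f,h+\theta)$ is again a $\tau$-map, however large $\theta$ is. Indeed, it is locally the composite of $(f,h)$ with the diffeomorphism $(q,z)\mapsto(q,z+\alpha(q))$. The next lemma supplies enough functions of this kind.

**Lemma 2.** *Let $u\colon M\to\mathbb R$ be continuous, let $U\subset M$ be open and relatively compact, and let $\delta>0$. After an arbitrarily small perturbation of $f$, there is a function $\theta$ on $U$ that locally factors through $f$ and equals $\operatorname{sgn}u$ wherever $|u|\ge\delta$.*

*Proof.* Put $p=\dim P$. Choose a smooth $\tilde u$ with $|\tilde u-u|<\delta/2$, and distinct regular values $c_0,\dots,c_p\in(-\delta/2,\delta/2)$ of $\tilde u$. The hypersurfaces $H_\ell=\tilde u^{-1}(c_\ell)$ are disjoint and have dimension $p-k\le p-1$. Put $N_\ell=H_\ell\cap\overline U$.

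By general position we may assume
$$f(N_0)\cap\dots\cap f(N_p)=\varnothing.$$
In detail, perturb $f$ independently near each $N_\ell$, using vector fields that span $f^*TP$ there. Then the map
$$\mathbb R^d\times H_0\times\dots\times H_p\to P^{p+1},\qquad(y,x_0,\dots,x_p)\mapsto(f_y(x_0),\dots,f_y(x_p))$$
is a submersion near $0\times\prod N_\ell$. There the preimage of the diagonal has dimension at most $d+(p+1)(p-1)-p^2=d-1$. So almost every small $y$ lies outside its projection to $\mathbb R^d$.

Now take a smooth partition of unity $\rho_0,\dots,\rho_p$ on $P$ with $\operatorname{supp}\rho_\ell\subset P\setminus f(N_\ell)$, and set
$$\boxed{\ \theta=\sum_{\ell=0}^p(\rho_\ell\circ f)\cdot\operatorname{sgn}(\tilde u-c_\ell).\ }$$
The $\ell$-th term vanishes near $N_\ell$, and elsewhere on $U$ its sign factor is locally constant. So $\theta$ locally factors through $f$. Where $|u|\ge\delta$, all the signs equal $\operatorname{sgn}u$. ∎

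**Proposition 3.** *The suspension*
$$\sigma\colon C_b^E(P)\to C_b^{E\oplus\mathbb R}(P\times\mathbb R),\qquad[v\mid\omega]_M\mapsto[v,z\mid\omega]_{M\times\mathbb R},$$
*is an isomorphism. Here the map is $f\times\mathrm{id}$, and $z$ is the coordinate on $\mathbb R$. In particular, every $C_b^E(P)$ is a group.*

*Proof.* The map $\sigma$ is clearly well defined and additive.

*Surjectivity.* Take a cycle $(v,u\mid\omega)$ with map $(f,h)$. We first make the equation $u$ equal to the height $h$.

Choose $U,\delta,D$ as in (1), apply Lemma 2, and restrict to $U$. Since $h$ is bounded on $U$, for large $T$ the function $h'=h+T\theta$ satisfies
$$h'\cdot\operatorname{sgn}u\ge\delta\quad\text{wherever }|u|\ge\delta.\tag{3}$$
Choose $c\in(-\delta,\delta)$ as in (S) for $(f,h')$. Deform the height $h$ linearly to $h'-c$. This is a homotopy through $\tau$-maps. Deform the equation $u$ linearly to $h'-c$ as well. By (3), the zero sets stay in $D$.

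We may therefore assume that $u=h$, that $0$ is a regular value, and that the slice at $0$ is a $\tau$-map. Restrict to a neighbourhood $N\times(-\varepsilon,\varepsilon)$ of the compact zero set on which the map is $(g_z(x),z)$. By (D), after shrinking this neighbourhood, every $g_z$ is a $\tau$-map.

The $\tau$-maps $(g_{\lambda z}(x),z)$, $0\le\lambda\le1$, join our map to $g_0\times\mathrm{id}$. Finally, deform $v$ and $\omega$ linearly to the pullbacks of their restrictions to $N\times0$. These deformations change nothing on $\{z=0\}$, so (H) applies. By (R), the resulting class is a suspension.

*Injectivity.* We apply the same shear to a cobordism, cutting it off in the ends. Let $(f,t,h)\colon Y\to P\times\mathbb R\times\mathbb R$, with sections $(v,u\mid\omega)$, be a cobordism between the suspensions of $x_0$ and $x_1$. We may assume it is a product over $t\le0$ and over $t\ge1$. There $u=h$.

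Choose $U,\delta,D$ as in (1) over $0\le t\le1$, and extend $U$ and $D$ as products. Then $t$ is proper on $D$. Take $\delta$ so small that, in the two ends, $U$ contains all of $Z(v)\cap\{|u|\le\delta\}$.

Apply Lemma 2 to $U\cap\{-3<t<4\}$, with $(f,t)$ in place of $f$. We get a perturbation $(f',t')$ with $|t'-t|<1$, and a function $\theta$. Let $\kappa\ge0$ be a smooth function supported in $[-2,3]$ and equal to $1$ on $[-1,2]$. On $U$ put
$$h'=h+T\kappa(t')\,\theta .$$
The added term, extended by zero, locally factors through $(f',t')$. So $(f',t',h')$ is a $\tau$-map.

For large $T$, inequality (3) holds on all of $U$. Over $0\le t\le1$ this is because $\kappa(t')=1$ and $h$ is bounded. Elsewhere it is because $h=u$.

Use (S) to slice at $h'=c$ with $|c|<\delta$. By (3), the slice meets $Z(v)$ in a closed subset of $D$, so $t'$ is proper there. Nothing has changed for large $|t|$. Hence the slice is a cobordism between restrictions of $x_0$ and $x_1$ to neighbourhoods of their zero sets. By (R), $[x_0]=[x_1]$. ∎

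## 5. One exact sequence

Let $1\le a<\infty$ and $1\le b\le\infty$. Below, $s$ is a section of $L^a$ and $\omega$ is a section of $L^b$. Define
$$i[v\mid s]=[v\mid s,0],\qquad j[v\mid s,\omega]=[v,s\mid\omega],\qquad\partial[v,s\mid\omega]=[v,u\mid s].$$
In the last formula, $u$ is any continuous function such that
$$u<0\text{ on }Z(v,s),\qquad Z(v)\cap\{u\le0\}\text{ is compact}.\tag{4}$$
For example, take $u=1-2\beta$, where $\beta$ has compact support and equals $1$ on $Z(v,s)$.

Any two choices of $u$ give the same class, by a linear homotopy. On a cobordism, choose $u$ in the same way over a compact $t$-interval and extend it as a product in the ends. So $i,j,\partial$ are well-defined homomorphisms.

**Proposition 4.** *The following sequence is exact:*
$$C_a^E(P)\xrightarrow{i}C_{a+b}^E(P)\xrightarrow{j}C_b^{E\oplus L^a}(P)\xrightarrow{\partial}C_a^{E\oplus\mathbb R}(P)\xrightarrow{i}C_{a+b}^{E\oplus\mathbb R}(P).$$

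*Proof.* Each composite is represented by a cycle with empty zero set. For $ji$ this is immediate. For $\partial j$, take $u=1$. For $i\partial$, note that $(s,\omega)$ has no zero on $Z(v)$. So, for a large constant $T$,
$$[v,u\mid s,0]=[v,u\mid s,\omega]=[v,u+T\mid s,\omega]=0.$$

Up to the order of the equations, $\sigma$ commutes with $i,j,\partial$. By Proposition 3, it therefore suffices to find preimages after suspending.

We arrange every null-cobordism $Y$ of a cycle $x$ to be empty for $t\ll0$ and equal to $x\times\mathbb R$ for $t\ge-1$. The part $t\le0$ of its zero set is then compact. By (R), adding the equation $t$ turns $Y$ into a cycle over $P\times\mathbb R$ that represents $\sigma x$.

*Exactness at the second term.* Let $x=[v\mid s,\omega]$, and let $(v,s\mid\omega)_Y$ be a null-cobordism of $jx$. Then $(s,\omega)$ has no zero on $Z(v)\subset Y$. Choose a compactly supported $\beta\ge0$ with $t+\beta>0$ on $Z(v,s)$. Then $s$ has no zero on $Z(v,t+\beta)$, so (H) gives
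$$\sigma x=[v,t\mid s,\omega]_Y=[v,t+\beta\mid s,\omega]_Y=[v,t+\beta\mid s,0]_Y\in\operatorname{im}i.$$

*Exactness at the third term.* Let $x=[v,s\mid\omega]$, and let $(v,u\mid s)_Y$ be a null-cobordism of $\partial x$. Extend $\omega$ arbitrarily from the product part $t\ge-1$ to $Y$. Put $\mu=\max(t,u)$. Then $Z(v,\mu)$ is the union of the two compact sets
$$Z(v)\cap\{t=0,\ u\le0\}\qquad\text{and}\qquad Z(v,u)\cap\{t\le0\}.$$
On the second set, $s\neq0$. On the first, $s$ vanishes exactly on the zero set of $x$. There $\omega\neq0$ and $u<0$, so $\mu=t$ nearby. Hence $(v,\mu\mid s,\omega)_Y$ is a cycle, and (R) gives
$$j[v,\mu\mid s,\omega]_Y=[v,\mu,s\mid\omega]_Y=\sigma x.$$

*Exactness at the fourth term.* After suspending, we may assume $P=P'\times\mathbb R$. By Proposition 3, an element of $\ker i$ has the form $\sigma x$, where $x=[v\mid s]\in C_a^E(P')$ and $ix=0$. Let $(v\mid s,\omega)_Y$ be a null-cobordism of $ix$. Then $t<0$ on $Z(v,s)$, and $Z(v)\cap\{t\le0\}$ is compact. So $(v,s\mid\omega)_Y$ is a cycle over $P$, and $u=t$ satisfies (4). Thus
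$$\partial[v,s\mid\omega]_Y=[v,t\mid s]_Y=\sigma x.\qquad∎$$

## 6. Proof of the theorem

### The groups

A cobordism over $P\times[0,1]$ is a track near its boundary. By (D), we can reparametrize that track to be stationary and then attach half-infinite cylinders. So our use of product ends changes nothing.

First let $E=0$. The following descriptions apply to cobordisms as well as to cycles.

* **$b=1$.** A nowhere zero section of $L$ is, up to homotopy, an orientation. So $C_1^0=\mathrm{Cob}^{SO}_\tau$.
* **$b=2$.** A nowhere zero section $(s,\omega)$ of $L^2$ amounts to a map $[s:\omega]\colon M\to\mathbb RP^1=K(\mathbb Z,1)$ together with an isomorphism of $L^*$ with the pulled-back tautological bundle. The classes $w$ that occur are therefore exactly the integral lifts of $w_1(L)$. Two sections with the same $w$ are homotopic up to a sign on each component, and rotation in $L^2$ removes the sign. So $C_2^0=\mathrm{Cob}^{\rm int}_\tau$.
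* **$b=\infty$.** A suitable $\omega$ always exists. Given choices at the ends of a cobordism, extend them arbitrarily and append further sections to remove the common zeros. So $C^0_\infty=\mathrm{Cob}^O_\tau$.

For general $E$, we claim that $C_b^E(P)$ is the group of germs $f\colon\xi\to P$ from §1, with $\xi\cong E|_Z$ and with the structure on $Z$ corresponding to $b$. Such a germ gives a cycle: take $v$ to be the tautological section.

Conversely, given a cycle, make $v$ smooth and transverse to zero near $Z=Z(v)$. Then $dv$ identifies the normal bundle $\xi$ of $Z$ with $E|_Z$. On a small tubular neighbourhood, $v$ is linearly homotopic to the tautological section without new zeros.

It remains to make $df|_\xi$ injective. In $\operatorname{Hom}(\xi,f^*TP)|_Z$, the non-injective maps form finitely many submanifolds, each of codimension at least
$$\dim P-\operatorname{rk}\xi+1>\dim Z.$$
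Perturb $f$ using vector fields that vanish on $Z$ and whose fibre derivatives span this bundle. By Sard's theorem, a generic such perturbation avoids those submanifolds.

The same steps apply to a cobordism, leaving fixed any ends that already have the required form. This proves the claim. In particular,
$$C_\infty^{L^2}=\mathrm{Cob}_\tau^{O\oplus2\det\gamma},$$
and trivial summands of $E$ give the framed groups.

### The long sequences

For $m\ge1$, apply Proposition 4 with $P=Q_m$ and $E=0$. Proposition 3 identifies its last two terms with $C_a^0(Q_{m-1})$ and $C_{a+b}^0(Q_{m-1})$. For $m\le0$, apply it with $P=Q$ and $E=\mathbb R^{-m}$. For each $(a,b)$, these five-term sequences overlap to form one long exact sequence.

**Sequence (II)** is the case $(a,b)=(2,\infty)$. The map $i$ forgets $w$. The map $j$ takes the germ of $f$ along the zero set of a generic section of $L^2$, and this set is dual to $w_1(\nu_f)^2$. So $i=\varphi'$ and $j=\chi'$. The connecting map $\psi'$ is given by restricting to the circle bundle of $\xi$ with its outward normal, as in [Cs, Remark 8.3].

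**Sequence (I)** is the case $(a,b)=(1,1)$. The map $i$ sends an oriented class $[f]$ to $[f,0]$, so $i=\chi$.

Restricting to $\{\omega\neq0\}$ and writing $s=u\omega$ identifies $C_1^{E\oplus L}(P)$ with $C_1^{E\oplus\mathbb R}(P)$, which is $\mathrm{Cob}^{SO}_\tau(Q_{m-1})$. The map $j$ takes the germ along $\{s=0\}$. This is the preimage of a point under $[s:\omega]$, cooriented by $s/\omega$, so it represents $\mathrm{PD}(w)$. Thus $j=\psi$.

To compute $\partial$, let a bar denote the involution $\omega\mapsto-\omega$, which commutes with $\sigma$. Take $x=[v,u\mid\omega]$ and restrict to $U$ as in (1). The function $|u|-\delta$ satisfies (4). Splitting the zero set as in (2) gives
$$\partial x=[v,|u|-\delta\mid u\omega]=[v,u\mid\omega]+[v,-u\mid-\omega]=x-\bar x .$$

It remains to check that $\iota x=-\bar x$. In [Cs, Proposition 5.3], $\iota$ reflects an auxiliary Euclidean coordinate of the target and keeps the orientation. So reflect the last target coordinate of $\sigma x$, and then substitute $z\mapsto-z$ in the source. This restores the map and reverses both the equation $z$ and the orientation. By (2), the result is
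$$[v,-z\mid-\omega]=\sigma(-\bar x).$$
For $m\ge1$, a hyperplane reflection of $\mathbb R^m$ itself gives the same involution. Indeed, after suspension the two reflections are joined by a path of isometries of $\mathbb R^{m+1}$, and (H) applies.

Hence $\partial=\mathrm{id}+\iota$, and the theorem is proved. ∎

## 7. Scope of the argument

After Lemma 1, we used only (D), (S), and the fact that being a $\tau$-map is a local, coordinate-invariant condition. The theorem therefore holds for every class of codimension $k$ maps with these properties. This includes classes with unstable germs, such as all maps of corank at most $r$, or all smooth maps.

The stratification convention of §1 was used only to prove (S). It is automatic for countable $\tau$. It excludes maps that realize a continuous family of inequivalent singularities. The original proof relies on the same convention: it uses a finite stratification in [Cs, Lemma 6.7], and it defines $\psi$ by making a hypersurface transverse to all strata in [Cs, Proposition 5.5].

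For such continuous families I make no claim about $\tau$-maps themselves. However, for every $\tau$, both sequences hold for the class of maps that locally admit an unfolding which is a $\tau$-map. Property (S) holds for this class because, near a regular level, a map is an unfolding of its slice. For (D), let $g_z$ be a family, and let $G_y$ be a family with $G_0=g_0$ whose track is a $\tau$-map. In a chart, apply Lemma 1(D) to the family
$$(x,y)\mapsto\bigl(G_y(x)+g_z(x)-g_0(x),\ y\bigr)$$
with parameter $z$. Its members unfold the maps $g_z$, and its track unfolds their track.

## References

Numbering in [Cs] follows the arXiv version.

[An] Y. Ando, *Cobordisms of maps without prescribed singularities*, arXiv:math/0412234.

[At] M. F. Atiyah, *Bordism and cobordism*, Proc. Cambridge Philos. Soc. 57 (1961), 200–208.

[CF] P. E. Conner and E. E. Floyd, *Differentiable Periodic Maps*, Springer, 1964.

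[Cs] A. Csépai, *Analogues of the Atiyah–Wall exact sequences for cobordism groups of singular maps*, J. Singul. 26 (2023), 128–169; arXiv:2201.09014.

[De] A. Debray, S. K. Devalapurkar, C. Krulewski, Y. L. Liu, N. Pacheco-Tallaj and R. Thorngren, *The Smith fiber sequence and invertible field theories*, arXiv:2405.04649.

[GMTW] S. Galatius, I. Madsen, U. Tillmann and M. Weiss, *The homotopy type of the cobordism category*, Acta Math. 202 (2009), 195–239.

[Ma] J. N. Mather, *Stability of $C^\infty$ mappings*, II, Ann. of Math. 89 (1969), 254–291; V, Adv. Math. 4 (1970), 301–336.

[MN] D. Mond and J. J. Nuño-Ballesteros, *Singularities of Mappings*, Springer, 2020.

[RS] C. Rourke and B. Sanderson, *The compression theorem I*, Geom. Topol. 5 (2001), 399–429.

[Sa] R. Sadykov, *Bordism groups of solutions to differential relations*, arXiv:math/0608460.

[Sz] A. Szűcs, *Cobordism of singular maps*, Geom. Topol. 12 (2008), 2379–2452.

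[Ta] K. Takeda, *A geometric characteristic long exact sequence for codimension-two Spin and Pin$^\pm$ bordism*, arXiv:2611.24036.

[Wa] C. T. C. Wall, *Determination of the cobordism ring*, Ann. of Math. 72 (1960), 292–311.
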